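\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Vol}{\mathop{\mathrm{Vol}}\nolimits}
\newcommand{\ad}{\mathop{\mathrm{ad}}\nolimits}

\title{Critical metrics of quadratic curvature functionals on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a compact connected Lie group and $H$ a closed connected subgroup. We ask whether $G/H$ must carry an invariant metric that is critical for the $L^2$-norm of the curvature tensor, or of the Ricci tensor. Both kinds of metrics exist when the identity component of $N_G(H)/H$ is semisimple. This covers every space of positive Euler characteristic and many spaces without invariant Einstein metrics. In general, the answer is negative for both functionals. For the curvature tensor, we find the lowest dimension in which it fails: every closed simply connected homogeneous manifold of dimension at most~6 has a homogeneous critical metric, while a certain 7-manifold has none.
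\end{abstract}

\section{Introduction and statement of the main results}

This paper settles the question of whether every compact homogeneous space has an invariant metric that is critical for the $L^2$-norm of the curvature. We first prove existence on a large class of spaces and then show that it can fail outside this class. We begin with some background.

Let $M$ be a closed manifold of dimension $n$. One approach to finding a ``best'' metric on $M$, going back to Berger~\cite{Ber70}, is to look for critical points of the scale-invariant functionals
\begin{align*}
\mathcal F_{\Rm}(g)=\Vol(g)^{\frac4n-1}\int_M|\Rm(g)|^2\,d\mu,\qquad
\mathcal F_{\Ric}(g)=\Vol(g)^{\frac4n-1}\int_M|\Ric(g)|^2\,d\mu.
\end{align*}
Here, $\Rm(g)$ is the curvature tensor, $\Ric(g)$ is the Ricci tensor, and $\mu$ is the Riemannian measure. See~\cite[Section~4.H]{Bes87} and~\cite[Chapter~11]{Ber03} for discussions of this problem. Einstein metrics are critical for $\mathcal F_{\Ric}$, but need not be critical for $\mathcal F_{\Rm}$ when $n\ge5$. The behaviour of such functionals near Einstein metrics was studied by Gursky and Viaclovsky~\cite{GV15}.

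For Einstein metrics, the homogeneous case of the existence problem has a well-developed theory. Wang and Ziller~\cite{WZ86} obtained a general existence theorem by maximising scalar curvature. They also found a simply connected 12-dimensional space, $SU(4)/SU(2)$, with no homogeneous Einstein metric. B\"ohm and Kerr~\cite{BK06} showed that no such example exists in lower dimensions. More recent work is surveyed in~\cite{BK21}. In view of these examples, it is natural to ask whether $\mathcal F_{\Rm}$ or $\mathcal F_{\Ric}$ supplies a distinguished invariant metric on \emph{every} compact homogeneous space. Isotropy irreducible spaces obviously have such metrics. Lamontagne~\cite{Lam98} studied homogeneous critical metrics on the 3-sphere, and there are classifications in dimensions~3 and~4; see~\cite{BCG21,BCGV}. We are not aware of any earlier answer to the general question.

Consider a compact connected Lie group $G$ and a closed connected subgroup $H$. Assume $G$ acts almost effectively on $M=G/H$. Denote by $L$ the identity component of $N_G(H)/H$, where $N_G(H)$ is the normaliser of $H$. We count the trivial group as semisimple. Throughout, ``critical'' means critical among all Riemannian metrics on $M$.

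\begin{theorem}\label{thm_exist}
Let $\mathcal F$ be $\mathcal F_{\Rm}$ or $\mathcal F_{\Ric}$. If $L$ is semisimple, then $\mathcal F$ has a $G$-invariant critical metric. If $L$ is trivial, then $\mathcal F$ attains its infimum over the $G$-invariant metrics.
\end{theorem}

The group $L$ is trivial whenever $M$ has positive Euler characteristic. It is also trivial for the space $SU(4)/SU(2)$ mentioned above. Our second result shows that the hypothesis on $L$ cannot be removed. For $m\ge1$, put
\begin{align*}
M_m=SU(2)^m/\{(t_1,\ldots,t_m)\in U(1)^m\,|\,t_1\cdots t_m=1\}.
\end{align*}
This is a simply connected manifold of dimension $2m+1$.

\begin{theorem}\label{thm_nonexist}
The following statements hold.
\begin{enumerate}
\item
If $m\ge3$, no $SU(2)^m$-invariant metric on $M_m$ is critical for $\mathcal F_{\Rm}$.
\item
No homogeneous metric on the 7-manifold $M_3$ is critical for $\mathcal F_{\Rm}$, whatever the transitive group. Every closed simply connected homogeneous manifold of dimension at most~6 has a homogeneous metric that is critical for $\mathcal F_{\Rm}$.
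\item
If $p\ge6$, no $SU(p+2)$-invariant metric on $SU(p+2)/(SO(p)\times SU(2))$ is critical for $\mathcal F_{\Ric}$.
\end{enumerate}
\end{theorem}

Each $M_m$ carries an invariant Einstein metric; see~\cite{WZ90}. Thus, a homogeneous space may have an invariant Einstein metric but no invariant $\mathcal F_{\Rm}$-critical metric, and vice versa. Our results have two limitations. We say nothing about inhomogeneous critical metrics on the spaces in Theorem~\ref{thm_nonexist}, so the existence problem on general closed manifolds is not resolved here. Also, the condition in Theorem~\ref{thm_exist} is not necessary; see Remark~\ref{rem_slopes}.

Section~\ref{sec_exist} contains the proof of Theorem~\ref{thm_exist}. Theorem~\ref{thm_nonexist} is the combination of Propositions~\ref{prop_Mm}, \ref{prop_seven} and~\ref{prop_Ric} in Section~\ref{sec_centre}.

\section{Proof of the existence theorem}\label{sec_exist}

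We will minimise $\mathcal F$ under a volume constraint, after enlarging the group if necessary. The main point is to show that the curvature blows up when the metric degenerates. This compactness property is essentially due to Pediconi~\cite{Ped19}, who proved that invariant metrics of unit volume and bounded curvature can diverge only on homogeneous torus bundles. We include a direct proof of the estimate we need, Lemma~\ref{lem_est}, based on the 1-jets of Killing fields. Our first lemma is a standard case of the principle of symmetric criticality.

\begin{lemma}\label{lem_sym}
Let a compact Lie group $K$ act transitively on $M$. A $K$-invariant metric is critical for $\mathcal F$ if and only if it is critical for the restriction of $\mathcal F$ to the $K$-invariant metrics.
\end{lemma}

\begin{proof}
The first variation has the form $d\mathcal F_g(h)=\int_M\langle\Theta(g),h\rangle\,d\mu$, where the symmetric tensor field $\Theta(g)$ is preserved by every isometry of $g$; see~\cite[Section~4.H]{Bes87}. If $g$ is critical for the restriction, we may take $h=\Theta(g)$ and conclude that $\Theta(g)=0$. The converse is clear.
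\end{proof}

Given a Euclidean space $V$, let $\mathfrak e(V)=\mathfrak{so}(V)\oplus V$ be the Lie algebra of its isometry group. The bracket is
\begin{align*}
[(A,v),(A',v')]=([A,A'],Av'-A'v).
\end{align*}
We equip $\mathfrak e(V)$ with its natural $O(V)$-invariant scalar product. The next lemma follows from the usual Casimir argument for Whitehead's lemma.

\begin{lemma}\label{lem_split}
Suppose a subalgebra $\mathfrak h\subset\mathfrak{so}(V)$ annihilates no nonzero vector in~$V$. Every subalgebra $\mathfrak a\subset\mathfrak e(V)$ containing $\mathfrak h$ satisfies
\begin{align*}
\mathfrak a=(\mathfrak a\cap\mathfrak{so}(V))\oplus(\mathfrak a\cap V).
\end{align*}
\end{lemma}

\begin{proof}
Put $\mathfrak t=\mathfrak a\cap V$, and let $\mathfrak r$ be the projection of $\mathfrak a$ to $\mathfrak{so}(V)$. The algebra $\mathfrak r$ preserves $\mathfrak t$ and $\mathfrak t^\perp$. For each $A\in\mathfrak r$, there is a unique $c(A)\in\mathfrak t^\perp$ with $(A,c(A))\in\mathfrak a$. The map $c$ is linear, vanishes on $\mathfrak h$, and satisfies
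\begin{align*}
c([A,A'])=Ac(A')-A'c(A).
\end{align*}
Choose an orthonormal basis $(A_i)$ of $\mathfrak r$. The operator $C=\sum_iA_i^2$ commutes with $\mathfrak r$. It is invertible because $\mathfrak r$ contains $\mathfrak h$. For $A\in\mathfrak r$,
\begin{align*}
A\sum_iA_ic(A_i)=\sum_i[A,A_i]c(A_i)+\sum_iA_ic([A,A_i])+Cc(A).
\end{align*}
The two sums on the right cancel since $\ad A$ is skew-symmetric on $\mathfrak r$. Hence $c(A)=Av$, where $v=C^{-1}\sum_iA_ic(A_i)$. The vector $v$ is annihilated by $\mathfrak h$, so $v=0$ and $c=0$.
\end{proof}

Let $\mathfrak g$ and $\mathfrak h$ be the Lie algebras of $G$ and $H$. The space of $H$-fixed vectors in $\mathfrak g/\mathfrak h$ is the Lie algebra of $L$. Assume for the moment that $L$ is trivial. Then the centre of $\mathfrak g$ lies in $\mathfrak h$, so it is zero by almost effectiveness. Consequently, the negative $Q$ of the Killing form is a scalar product on $\mathfrak g$. We identify the tangent space of $M$ at the point $o=H$ with the $Q$-orthogonal complement $\mathfrak m$ of $\mathfrak h$. For a $G$-invariant metric $g$, let
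\begin{align*}
x_1(g)\le\cdots\le x_n(g)
\end{align*}
be the eigenvalues of $g$ with respect to $Q$ on $\mathfrak m$.

\begin{lemma}\label{lem_est}
Suppose $L$ is trivial. There exists $\delta>0$, depending only on $G$ and $H$, such that every $G$-invariant metric $g$ satisfies
\begin{align*}
|\Rm(g)|\ge\frac\delta{x_1(g)}.
\end{align*}
\end{lemma}

\begin{proof}
The inequality is invariant under scaling. If it fails for every $\delta$, there are $G$-invariant metrics $g_\nu$ with $x_1(g_\nu)=1$ and $|\Rm(g_\nu)|\to0$. Write
\begin{align*}
g_\nu(X,Y)=Q(P_\nu X,P_\nu Y),\qquad X,Y\in\mathfrak m,
\end{align*}
where $P_\nu$ is symmetric, positive-definite and $H$-equivariant. The least eigenvalue of $P_\nu$ is~1. We use $P_\nu$ to identify $(T_oM,g_\nu)$ with the fixed Euclidean space $(\mathfrak m,Q)$.

Each $Z\in\mathfrak g$ generates a Killing field $Z^*$ on $M$. Define
\begin{align*}
j_\nu:\mathfrak g\to\mathfrak e(\mathfrak m),\qquad j_\nu(Z)=\big((\nabla^{g_\nu}Z^*)_o,Z^*_o\big).
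\end{align*}
Under our identification, the second component is $P_\nu Z_{\mathfrak m}$, where $Z_{\mathfrak m}$ is the projection of $Z$ to $\mathfrak m$. The map $j_\nu$ is $H$-equivariant. It is injective because a Killing field is determined by its 1-jet at a point. For $Z\in\mathfrak h$, we have $j_\nu(Z)=(\ad Z|_{\mathfrak m},0)$ independently of $\nu$. This allows us to regard $\mathfrak h$ as a subalgebra of $\mathfrak{so}(\mathfrak m)$. The standard formula for the second derivative of a Killing field shows that
\begin{align}\label{eq_bracket}
\big|j_\nu([Z,W])-[j_\nu(Z),j_\nu(W)]\big|\le C_n|\Rm(g_\nu)|\,|j_\nu(Z)|\,|j_\nu(W)|.
\end{align}
Indeed, the difference on the left is, up to sign, the curvature endomorphism determined by $Z^*_o$ and $W^*_o$.

After passing to a subsequence, the subspaces $j_\nu(\mathfrak g)$ converge in the Grassmannian to an $H$-invariant subspace $\mathfrak a$ containing $\mathfrak h$. By~\eqref{eq_bracket}, it is a subalgebra. Choose orthonormal bases of $j_\nu(\mathfrak g)$ converging to a basis of $\mathfrak a$. Again by~\eqref{eq_bracket}, the structure constants of $\mathfrak g$ in the corresponding bases converge to those of $\mathfrak a$. So do the matrices of the Killing forms. Writing $B_{\mathfrak a}$ for the Killing form of $\mathfrak a$, we obtain
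\begin{align}\label{eq_Killing}
Q(Z_\nu,Z_\nu)\to-B_{\mathfrak a}(\xi,\xi)\qquad\text{whenever}\qquad j_\nu(Z_\nu)\to\xi.
\end{align}
Note also that every $H$-fixed vector of $\mathfrak a$ lies in $\mathfrak h$. This is because the dimension of the $H$-fixed part of an invariant subspace depends continuously on the subspace, and the $H$-fixed part of $j_\nu(\mathfrak g)$ is the centre of $\mathfrak h$.

We claim that $\mathfrak a\cap\mathfrak{so}(\mathfrak m)=\mathfrak h$. Take $A$ in this intersection, and choose $Z_\nu\in\mathfrak g$ with $j_\nu(Z_\nu)\to(A,0)$. The sequence $Z_\nu$ is bounded by~\eqref{eq_Killing}. Since $P_\nu(Z_\nu)_{\mathfrak m}\to0$ and the eigenvalues of $P_\nu$ are at least~1, a subsequence converges to some $Z\in\mathfrak h$. Put $A'=A-\ad Z|_{\mathfrak m}$. Applying~\eqref{eq_Killing} to $Z_\nu-Z$ gives $B_{\mathfrak a}(A',A')=0$. The operator $\ad A'$ is skew-symmetric on $\mathfrak a$, so it must vanish. In particular, $A'$ is fixed by the connected group $H$ and therefore lies in $\mathfrak h$. This proves the claim.

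Lemma~\ref{lem_split} and the equality $\dim\mathfrak a=\dim\mathfrak g$ now show that $\mathfrak a$ contains all the translations. Choose $Q$-unit vectors $X_\nu\in\mathfrak m$ with $P_\nu X_\nu=X_\nu$. We may assume that they converge to a vector $X$. There exist $W_\nu\in\mathfrak g$ with $j_\nu(W_\nu)\to(0,X)$. Since $\ad(0,X)$ is nilpotent, \eqref{eq_Killing} implies $W_\nu\to0$. On the other hand,
\begin{align*}
Q\big((W_\nu)_{\mathfrak m},X_\nu\big)=Q\big(P_\nu(W_\nu)_{\mathfrak m},X_\nu\big)\to Q(X,X)=1.
\end{align*}
This is a contradiction.
\end{proof}

To handle $\mathcal F_{\Ric}$, we use the gap theorem of B\"ohm, Lafuente and Simon~\cite{BLS19}. It provides a constant $C(n)$ such that every $n$-dimensional homogeneous Riemannian manifold satisfies
\begin{align}\label{eq_gap}
|\Rm(g)|\le C(n)|\Ric(g)|.
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm_exist}]
First, let $L$ be trivial. Consider the $G$-invariant metrics with $x_1(g)\cdots x_n(g)=1$. They all have the same volume. Lemma~\ref{lem_est} and~\eqref{eq_gap} give a constant $\delta'>0$ such that
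\begin{align*}
\mathcal F(g)\ge\delta'x_1(g)^{-2},\qquad x_n(g)\le x_1(g)^{1-n}
\end{align*}
for these metrics. Hence the sublevel sets of $\mathcal F$ on the constraint set are compact, and a minimiser exists. By scale invariance, it minimises $\mathcal F$ among all $G$-invariant metrics. It is critical by Lemma~\ref{lem_sym}.

Now let $L$ be semisimple. It acts on $M$ by right translations, which commute with $G$. The isotropy group of the resulting action of $G\times L$ is isomorphic to the identity component $N_0$ of $N_G(H)$, and the isotropy representation is the adjoint action of $N_0$ on $\mathfrak g/\mathfrak h$. A vector fixed by $N_0$ is fixed by $H$, so it belongs to the Lie algebra of $L$. Being fixed by $L$ as well, it is central in this algebra and must be zero. The first part of the proof therefore applies to the image of $G\times L$ in the diffeomorphism group of $M$. It yields a critical metric invariant under $G\times L$.
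\end{proof}

\begin{remark}\label{rem_inf}
If $L$ is nontrivial, the infimum of $\mathcal F$ over the $G$-invariant metrics is zero. To see this, take a circle in $L$ and a metric invariant under both $G$ and this circle. Shrinking the orbits of the circle sends the volume to zero while the curvature stays bounded. Thus, unless $M$ has a flat invariant metric, $\mathcal F$ has a minimiser among the $G$-invariant metrics if and only if $L$ is trivial.
\end{remark}

\section{What if $L$ is not semisimple?}\label{sec_centre}

In the examples of this section, $L$ is a circle. We start with $\mathcal F_{\Rm}$. Given a primitive vector $q=(q_1,\ldots,q_m)\in\mathbb Z^m$, define
\begin{align*}
H_q=\{(t_1,\ldots,t_m)\in U(1)^m\,|\,t_1^{q_1}\cdots t_m^{q_m}=1\},\qquad M(q)=SU(2)^m/H_q.
\end{align*}
The space $M(q)$ is a principal circle bundle over $(\mathbb S^2)^m$. Its Euler class is $\sum_iq_i\alpha_i$, where $\alpha_i$ generates the second cohomology of the $i$th sphere. Clearly, $M_m=M(1,\ldots,1)$.

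Consider the metrics on $M(q)$ invariant under both $SU(2)^m$ and the principal circle action. They have the form
\begin{align}\label{eq_metric}
g=\theta^2+g_1+\cdots+g_m.
\end{align}
Here, $g_i$ is the round metric of curvature $k_i>0$ on the $i$th sphere, and $\theta$ is a multiple of the invariant connection form. Let $\ell$ be the length of the fibres and $\omega_i$ the area form of $g_i$. With suitable orientations,
\begin{align*}
d\theta=2A,\qquad A=\sum_{i=1}^m\frac{\ell q_ik_i}{8\pi}\,\omega_i.
\end{align*}
It will be convenient to set
\begin{align*}
z=\Big(\frac\ell{8\pi}\Big)^2,\qquad a_i=zq_i^2k_i^2,\qquad\sigma=\sum_{i=1}^ma_i.
\end{align*}
The volume of $g$ is a constant multiple of $z^{1/2}(k_1\cdots k_m)^{-1}$.

\begin{lemma}\label{lem_norm}
The metric~\eqref{eq_metric} satisfies $|\Rm(g)|^2=4E$, where
\begin{align*}
E=\sum_{i=1}^m\big(k_i^2-6k_ia_i+5a_i^2\big)+6\sigma^2.
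\end{align*}
It is critical for $\mathcal F_{\Rm}$ if and only if, for some $\lambda\in\mathbb R$,
\begin{align}
k_i^2-9k_ia_i+10a_i^2+12\sigma a_i&=\lambda,\qquad i=1,\ldots,m,\label{eq_base}\\
\sum_{i=1}^ma_i(6k_i-10a_i-12\sigma)&=\lambda.\label{eq_fibre}
\end{align}
\end{lemma}

\begin{proof}
Use an orthonormal frame with vertical index $0$ and horizontal indices $a,b,c,d$. Our convention is that $R_{abab}$ is a sectional curvature. Let $\bar R$ be the curvature tensor of the base. Since $A$ is parallel on the base, O'Neill's formulas (see~\cite[Chapter~9]{Bes87}) give
\begin{align*}
R_{abcd}&=\bar R_{abcd}-\Omega_{abcd},\qquad R_{a0b0}=\sum_cA_{ac}A_{bc},\qquad R_{abc0}=0,\\
\Omega_{abcd}&=2A_{ab}A_{cd}+A_{ac}A_{bd}-A_{ad}A_{bc}.
\end{align*}
Norms are computed by summing over all indices. We have $|A|^2=2\sigma$ and $|A^TA|^2=2\sum_ia_i^2$. It follows that
\begin{align*}
|\bar R|^2&=4\sum_ik_i^2,\qquad\langle\bar R,\Omega\rangle=12\sum_ik_ia_i,\\
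|\Omega|^2&=6|A|^4+6|A^TA|^2=24\sigma^2+12\sum_ia_i^2.
\end{align*}
The components with two vertical indices contribute $4|A^TA|^2=8\sum_ia_i^2$. Adding these terms proves the first assertion.

By Lemma~\ref{lem_sym}, the metric is critical if and only if it is a critical point of $E$ subject to the volume constraint. The Lagrange multiplier rule for this problem reads
\begin{align*}
k_i\frac{\partial E}{\partial k_i}=2\lambda,\qquad z\frac{\partial E}{\partial z}=-\lambda.
\end{align*}
These are equations~\eqref{eq_base} and~\eqref{eq_fibre}.
\end{proof}

\begin{proposition}\label{prop_Mm}
If $m\ge3$, no $SU(2)^m$-invariant metric on $M_m$ is critical for $\mathcal F_{\Rm}$.
\end{proposition}

\begin{proof}
The isotropy representation is the sum of a trivial line and $m$ planes with characters $t_1^2,\ldots,t_m^2$. Since $m\ge3$, these characters are nontrivial on the isotropy group, and no two of them are equal or inverse to each other. Hence every invariant metric has the form~\eqref{eq_metric}.

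Suppose such a metric is critical. Rescale it so that $z=1$, and hence $a_i=k_i^2$. Equation~\eqref{eq_base} becomes
\begin{align}\label{eq_quartic}
(1+12\sigma)k_i^2-9k_i^3+10k_i^4=\lambda.
\end{align}
We first show that all the $k_i$ coincide. Otherwise, write the largest as $k$ and the smallest as $tk$, where $0<t<1$. Subtract the corresponding equations~\eqref{eq_quartic} and divide by $k^2(1-t^2)$. The result is
\begin{align*}
1+12\sigma-9\kappa k+10(1+t^2)k^2=0,\qquad\kappa=1+\frac{t^2}{1+t}.
\end{align*}
Because $m\ge3$, we have $\sigma\ge(1+2t^2)k^2$. Therefore,
\begin{align}\label{eq_ineq}
1-9\kappa k+(22+34t^2)k^2\le0.
\end{align}
In terms of $w=t/(1+t)\in(0,\frac12)$, the discriminant of this quadratic polynomial in $k$ is
\begin{align*}
81\kappa^2-88-136t^2=-7+t^2(26-162w+81w^2).
\end{align*}
The expression in parentheses decreases on $[0,\frac12]$. It equals $26$ at $w=0$ and $-19$ at $w=\frac13$. If $t\le\frac12$, the discriminant is thus at most $-7+\frac{26}4<0$. If $t\ge\frac12$, then $w\ge\frac13$, and the discriminant is again negative. This contradicts~\eqref{eq_ineq}.

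We conclude that $k_1=\cdots=k_m=k$ and $\sigma=mk^2$. Eliminating $\lambda$ from~\eqref{eq_fibre} and~\eqref{eq_quartic} yields
\begin{align}\label{eq_equal}
1-(6m+9)k+(m+1)(12m+10)k^2=0.
\end{align}
The discriminant of this equation is $41+20m-12m^2$, which is negative for $m\ge3$. Hence there is no critical metric.
\end{proof}

\begin{remark}
For $m=1$, the roots of~\eqref{eq_equal} are $\frac14$ and $\frac1{11}$. They correspond to the round metric on $\mathbb S^3$ and the critical Berger metric of~\cite{Lam98}.
\end{remark}

A manifold may admit several transitive actions. Our next objective is to rule out critical metrics on $M_3$ for all of them.

\begin{proposition}\label{prop_seven}
No homogeneous metric on $M_3$ is critical for $\mathcal F_{\Rm}$. Every closed simply connected homogeneous manifold of dimension at most~6 has a homogeneous metric that is critical for $\mathcal F_{\Rm}$.
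\end{proposition}

\begin{proof}
We begin with the topology of $M(q)$ for $m=3$. Multiplication by the Euler class maps $H^2((\mathbb S^2)^3;\mathbb Z)$ to $H^4((\mathbb S^2)^3;\mathbb Z)$ with determinant $\pm2q_1q_2q_3$. By the Gysin sequence, its kernel and cokernel are $H^3(M(q);\mathbb Z)$ and $H^4(M(q);\mathbb Z)$. In particular,
\begin{align*}
b_2(M_3)=2,\qquad b_3(M_3)=0,\qquad H^4(M_3;\mathbb Z)=\mathbb Z_2.
\end{align*}
Moreover, $\pi_5(M_3)=\pi_5(\mathbb S^2)^3$ is finite.

Let $g$ be a homogeneous metric on $M_3$. Since $M_3$ is simply connected, the semisimple part of the identity component of the isometry group acts transitively. Thus $M_3=G/H$, where $G$ is compact, simply connected and acts almost effectively by isometries, and $H$ is connected. The isomorphism $\pi_2(M_3)\cong\pi_1(H)$ shows that the identity component $T$ of the centre of $H$ has dimension~2.

Let $K$ be the centraliser of $T$ in $G$. It is connected and contains $H$. The quotient $G/K$ is a generalised flag manifold of dimension at most~6. Its second Betti number is the dimension of the centre of $K$, so it is at least~2. Hence $G/K$ is one of
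\begin{align*}
\mathbb S^2\times\mathbb{CP}^2,\qquad SU(3)/U(1)^2,\qquad(\mathbb S^2)^2,\qquad(\mathbb S^2)^3.
\end{align*}
In the first two cases, $K/H$ is a circle, and $\pi_5(M_3)=\pi_5(G/K)$ is infinite. This is impossible. In the third case, $G=SU(2)^2\times G'$ and $K=U(1)^2\times G'$ with $G'$ semisimple. Then $T=U(1)^2$, so $H=U(1)^2\times H'$ for a subgroup $H'$ of $G'$. Consequently, $M_3$ is the product of $(\mathbb S^2)^2$ and a closed simply connected 3-manifold. This contradicts $b_3(M_3)=0$.

Only the last case remains. Here, $G=SU(2)^3\times G'$ and $K=U(1)^3\times G'$. The compact connected semisimple group $G'$ acts trivially on the circle $K/H$, so it lies in $H$. As it is normal in $G$, it must be trivial. Therefore, $G/H=M(q)$ for some $q$. The equality $H^4(M(q);\mathbb Z)=\mathbb Z_2$ forces $|q_1|=|q_2|=|q_3|=1$. Conjugating $H$ by an element of the Weyl group, we may assume $q=(1,1,1)$. Proposition~\ref{prop_Mm} now shows that $g$ is not critical.

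For the second assertion, we use the classification of compact homogeneous spaces of low dimension; see~\cite{Gor77,BK06}. According to it, a closed simply connected homogeneous manifold of dimension at most~6 is diffeomorphic to a symmetric space of compact type or to $SU(3)/U(1)^2$. In its standard presentation, each of these spaces has an isotropy representation without nonzero fixed vectors. Theorem~\ref{thm_exist} applies.
\end{proof}

\begin{remark}\label{rem_slopes}
On $M(q)$, existence depends on the vector $q$. Namely, an invariant $\mathcal F_{\Rm}$-critical metric exists if the ratios $\varepsilon_i=q_i^2/q_1^2$, $i\ge2$, are small enough. To prove this, regard $E$ as a function of $\log a_1,\log k_1,\ldots,\log k_m$, with $a_i=\varepsilon_ia_1k_i^2/k_1^2$ for $i\ge2$. For a fixed $\lambda$, equations~\eqref{eq_base} and~\eqref{eq_fibre} describe the critical points of $E+2\lambda\log\Vol(g)$, and the second term is affine in these variables. When all the $\varepsilon_i$ vanish and $\lambda=2$, there is a solution with $a_1=1$, $k_1=4$ and $k_i=\sqrt2$ for $i\ge2$. The Hessian at this point is the direct sum of
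\begin{align*}
\begin{pmatrix}20&-24\\-24&40\end{pmatrix}
\end{align*}
and $8$ times the identity. It is nondegenerate, so the solution persists for small~$\varepsilon_i$.
\end{remark}

Finally, we turn to $\mathcal F_{\Ric}$. The base of the circle bundle in our example has two isotropy summands, and we exploit an inequality between its Ricci eigenvalues. Such inequalities underlie the non-existence results for Einstein metrics in~\cite{WZ86}.

\begin{proposition}\label{prop_Ric}
Let $G=SU(p+2)$ with $p\ge6$, and let $H=SO(p)\times SU(2)$ be embedded block-diagonally. No $G$-invariant metric on $G/H$ is critical for $\mathcal F_{\Ric}$.
\end{proposition}

\begin{proof}
Let $Q$ be the negative of the Killing form of $\mathfrak g$. The isotropy representation splits as $\mathfrak m_0\oplus\mathfrak m_1\oplus\mathfrak m_2$. Here, $\mathfrak m_0$ is the centre of $\mathfrak s(\mathfrak u(p)\oplus\mathfrak u(2))$, the module $\mathfrak m_1$ is the complement of $\mathfrak{so}(p)$ in $\mathfrak{su}(p)$, and $\mathfrak m_2\cong\mathbb R^p\otimes\mathbb C^2$. These modules are irreducible and pairwise inequivalent. Their dimensions are
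\begin{align*}
d_0=1,\qquad d_1=\frac{(p-1)(p+2)}2,\qquad d_2=4p.
\end{align*}
Up to scaling, every invariant metric therefore has the form
\begin{align*}
g=zQ|_{\mathfrak m_0}+xQ|_{\mathfrak m_1}+Q|_{\mathfrak m_2},\qquad x,z>0.
\end{align*}

The space $G/H$ is a circle bundle over $G/(H\exp\mathfrak m_0)$. Let $\rho_1$ and $\rho_2$ be the Ricci eigenvalues of the base on $\mathfrak m_1$ and $\mathfrak m_2$. The Killing form of $\mathfrak{su}(p)$ is $\frac p{p+2}$ times the restriction of the Killing form of $\mathfrak g$. Hence the only nonzero structure constant of the base, in the notation of~\cite{WZ86}, is $[122]=\frac{2d_1}{p+2}=p-1$. The standard formula for the Ricci curvature (see~\cite[Chapter~7]{Bes87}) gives
\begin{align*}
\rho_1=\frac p{2(p+2)x}+\frac x{2(p+2)},\qquad\rho_2=\frac12-\frac{(p-1)x}{8p}.
\end{align*}
By the inequality of arithmetic and geometric means and the assumption $p\ge6$,
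\begin{align}\label{eq_rho}
\rho_1-\rho_2=\frac p{2(p+2)x}+\frac{(p^2+5p-2)x}{8p(p+2)}-\frac12\ge\frac{\sqrt{p^2+5p-2}}{2(p+2)}-\frac12\ge0.
\end{align}

The curvature form of the circle bundle is a nonzero multiple of the pullback of the K\"ahler form of the Grassmannian $G/S(U(p)\times U(2))$. By O'Neill's formulas, the Ricci eigenvalues of $g$ on $\mathfrak m_0$, $\mathfrak m_1$ and $\mathfrak m_2$ are
\begin{align*}
r,\qquad\rho_1,\qquad\rho_2-\frac{2r}{d_2},
\end{align*}
where $r$ is a positive constant multiple of $z$. Put $D=d_1\rho_1^2+d_2\rho_2^2$ and $n=1+d_1+d_2$. For fixed $x$, the value $\mathcal F_{\Ric}(g)$ is a constant multiple of
\begin{align*}
r^{\frac2n}\bigg(D-4\rho_2r+\Big(1+\frac4{d_2}\Big)r^2\bigg).
\end{align*}
If $g$ is critical, differentiating in $r$ yields
\begin{align*}
D-2(n+2)\rho_2r+(n+1)\Big(1+\frac4{d_2}\Big)r^2=0.
\end{align*}
This equation can have a positive root only if $\rho_2>0$ and
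\begin{align}\label{eq_disc}
(n+2)^2\rho_2^2\ge(n+1)\Big(1+\frac4{d_2}\Big)D.
\end{align}
However, \eqref{eq_rho} then implies $D\ge(n-1)\rho_2^2$. Since $d_2\le n-2$, the right-hand side of~\eqref{eq_disc} is at least
\begin{align*}
\frac{(n^2-1)(n+2)}{n-2}\rho_2^2>(n+2)^2\rho_2^2.
\end{align*}
This contradiction completes the proof.
\end{proof}

\end{document}
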